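\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\MHilb}{M\textup{-Hilb}^{\underline m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Di}{\mathrm D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Counting the Components of Stacks of Ramified Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite diagonalizable group scheme of order $n$. Tonini proved that the stack $\GCov$ of ramified $G$-covers is reducible when $n\geq9$. We show that it has $2^{\Theta(n^{4/3})}$ irreducible components, with constants that depend neither on $G$ nor on the base field. The same holds for the equivariant Hilbert scheme of any representation containing all the nontrivial characters. We also express the dimension of $\GCov$, up to $O(n^{4/3})$, through an additive invariant of the character group. The main term is $n^2/8$ when $n$ is even and $n^2/10$ when $n$ is prime.
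\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite diagonalizable group scheme with character group $M$, and set $n=|M|$. A \emph{$G$-cover} of a scheme $Y$ is the spectrum of an $M$-graded commutative $\mathcal O_Y$-algebra whose graded pieces are invertible sheaves. Locally such an algebra has a homogeneous basis $(v_a)_{a\in M}$ with $v_0=1$. Its multiplication $v_av_b=\psi_{a,b}v_{a+b}$ is then a solution of
\begin{equation}\label{eq:psi}
\psi_{a,b}=\psi_{b,a},\qquad\psi_{a,0}=1,\qquad
\psi_{a,b}\psi_{a+b,c}=\psi_{b,c}\psi_{b+c,a}.
\end{equation}
Pardini \cite{Par} described the normal abelian covers of a smooth variety. Tonini \cite{Ton} introduced the stack $\GCov$ of all $G$-covers. He related it to the equivariant Hilbert scheme $\MHilb$ of the representation with weights $\underline m=m_1,\dots,m_r$ (see \cite{HS}).

According to his structure theorem, $\GCov$ is flat over $\Z$, has geometrically connected fibers, and is reducible if $n\geq8$ and $G\not\simeq(\mu_2)^3$. He later proved reducibility for nonabelian linearly reductive groups \cite{Ton17}. Examples of reducible equivariant Hilbert schemes appear in \cite{CMT}. The equations \eqref{eq:psi} without the normalization also define graded contractions of Lie algebras, and \cite[Question 4]{KK} asks how that variety depends on the group.

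To our knowledge, it was not known how fast the number of components grows. B\'ezout's theorem gives the upper bound $2^{O(n^2)}$. We determine the exact order of the exponent.

\begin{thm*}[\ref{thm:main}]
There are absolute constants $c_1,c_2>0$ such that, if $n\geq9$, the number $N$ of irreducible components of $\GCov$, over $\Z$ or over any field, satisfies
\[
2^{c_1n^{4/3}}\leq N\leq2^{c_2n^{4/3}}.
\]
The upper bound holds for every $\MHilb$. The lower bound holds for $\MHilb$ if $\underline m$ contains $M-\{0\}$.
\end{thm*}

For the lower bound we write down multiplications with values in $\{0,1\}$, no two of which lie on a common component. As in \cite[Lemma 3.16]{Ton}, the obstruction comes from associativity relations that force a triple product to vanish.

The upper bound takes most of the paper. Suppose that, for each $m\in M$, we know either all the $\psi_{a,m-a}$ or all the $\psi_{m,c}$. Then \eqref{eq:psi} is linear in the remaining coordinates. We prove that, at any point, this situation can be reached by revealing $O(n^{4/3})$ nonzero coordinates and deducing others from the equations. Naming a coordinate costs about $\log n$ bits. To avoid this loss we reveal the coordinates in batches, each of which shortens the list from which the next one is taken. This way of counting goes back to Kleitman and Winston \cite{KW} and underlies the container method \cite{BMS,ST}.

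The same argument bounds the dimension. Set
\[
\nu(M)=\max_{A\subseteq M}|\{(a,b)\in A^2\mid a+b\notin A\}|.
\]

\begin{thm*}[\ref{thm:dim}, \ref{prop:nu}]
Over any field, $\dim\GCov=\frac12\nu(M)+O(n^{4/3})$. In particular the dimension is always of order $n^2$. It equals $n^2/8+O(n^{4/3})$ if $n$ is even and $n^2/10+O(n^{4/3})$ if $n$ is prime.
\end{thm*}

By comparison, the main component, which is the closure of $\mathrm BG$, has dimension $0$. This theorem is a graded analogue of Poonen's formula $\frac2{27}n^3+O(n^{8/3})$ for the dimension of the moduli space of based commutative algebras of rank $n$ \cite{Poo}. Its lower bound comes, as his does, from algebras whose maximal ideal has cube zero.

\subsection*{Table of contents.}
\emph{Section 1} constructs many components. \emph{Section 2} puts \eqref{eq:psi} in a symmetric form and reduces the upper bound to the existence of certain chains of sets of coordinates. \emph{Section 3}, which is purely combinatorial, builds these chains. \emph{Section 4} deduces the two theorems.

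\section*{Notations}

We fix a field $k$ and write $X\subseteq\A_k^{M\times M}$ for the scheme defined by \eqref{eq:psi}. If $\Lambda$ is a finitely generated abelian group, then $\Di(\Lambda)=\operatorname{Spec}k[\Lambda]$. This scheme has pure dimension $\operatorname{rk}\Lambda$ and at most $|\Lambda_{\rm tors}|$ irreducible components.

All implied constants are absolute. We write $f\lesssim g$ for $f\leq g\,(\log n)^{O(1)}$. In Sections 1 and 3 we assume that $n$ is larger than an absolute constant. The numbering used for \cite{Ton} is that of its first arXiv version.

\section{Covers lying on different components}

In this section we prove the lower bound. Set $h=\lfloor n^{1/3}\rfloor$ and $m=\lfloor10^{-4}n^{2/3}\rfloor$.

There is a set $H\subseteq M$ with $0\in H$, $|H|=h$ and $|H-H|\leq3h$. Indeed, let $H_0$ be maximal among the subgroups of order at most $h$, let $g\notin H_0$, and take $H$ inside the union of the cosets $H_0+lg$ with $0\leq l<\lceil h/|H_0|\rceil$. Choose $\chi_1,\dots,\chi_m\in H$, using each value at most $\lceil m/h\rceil$ times.

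Consider variables $z,a_i,t_i,u_i,b_j$, where $1\leq i,j\leq m$. We call \emph{basic} the $11m+2$ linear forms
\begin{gather*}
0,\quad z,\quad b_j,\quad z-b_j,\quad a_i,\quad t_i,\quad u_i,\quad z-a_i,\quad z-t_i,\quad z-u_i,\\
z-a_i-t_i,\quad z-t_i-u_i,\quad z-u_i-a_i.
\end{gather*}
Once the variables are given values in $M$, a form $F$ is \emph{isolated} if $F+H$ is disjoint from $F'+H$ for every basic form $F'$ other than $F$. We set
\[
y_{ij}=a_i+b_j,\qquad c_{ij}=z+\chi_i-a_i-b_j.
\]

\begin{lem}\label{lem:T}
There are values of the variables and a set $T$ of at least $m^2/8$ pairs $(i,j)$ such that, for $(i,j),(i',j')\in T$:
\begin{enumerate}
\item the $13$ basic forms displayed above for these $i,j$ are isolated, and so are $a_i+b_j$ and $z-a_i-b_j$;
\item if $y_{ij}=y_{i'j'}$ and $\chi_i=\chi_{i'}$, then $(i,j)=(i',j')$;
\item $y_{ij}\neq c_{i'j'}$.
\end{enumerate}
\end{lem}

\begin{proof}
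Choose the values independently and uniformly. The difference of two distinct forms under consideration has a coefficient $\pm1$, so it is uniformly distributed. Discard $(i,j)$ if (1) fails, if (2) fails for some other pair, or if $y_{ij}=c_{ij}$. This has probability at most
\[
\frac{15(11m+2)\cdot3h+m\lceil m/h\rceil+1}{n}<\frac12.
\]
So for some choice at least $m^2/2$ pairs remain. Now take a uniformly random subset of $M$ and keep the pairs for which it contains $y_{ij}$ but not $c_{ij}$. On average a quarter of the pairs are kept.
\end{proof}

\begin{prop}\label{prop:lower}
The scheme $X$ has at least $2^{m^2/8}$ irreducible components.
\end{prop}

\begin{proof}
We use only the indices $i$ and $j$ that occur in $T$. For $\omega\subseteq T$, define $\psi^\omega_{p,q}=1$ if $p=0$, if $q=0$, or if $\{p,q\}$ is in the following list. Otherwise set $\psi^\omega_{p,q}=0$.
\begin{itemize}
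\item[(a)] $\{a_i,b_j\}$ for $(i,j)\in\omega$, and $\{y_{ij},c_{ij}\}$ for $(i,j)\in T-\omega$.
\item[(b)] $\{a_i,c_{i'j'}\}$ and $\{b_j,c_{i'j'}\}$, for $(i,j)\in\omega$ and $(i',j')\in T-\omega$ with $y_{ij}=y_{i'j'}$.
\item[(c)] $\{a_i,z+\chi-a_i\}$ for $\chi\in H-\{\chi_i\}$, and $\{b_j,z+\chi-b_j\}$ for $\chi\in H$.
\item[(d)] $\{p,z+\chi_i-p-p'\}$ for $(p,p')\in\{(a_i,t_i),(t_i,u_i),(u_i,a_i)\}$.
\end{itemize}

We first check that $\psi^\omega\in X(k)$. This means that $\psi^\omega_{p,q}\psi^\omega_{p+q,r}$ is symmetric in $p,q,r$, and we may assume $p,q,r\neq0$. By \ref{lem:T}, the sum of a listed pair is never zero. The sums $z+\chi$, and the sums $z+\chi_i-p'$ arising in (d), belong to no listed pair. The other sums are $y_{ij}$ and, in (b),
\[
a_i+c_{i'j'}=z+\chi_{i'}-b_j,\qquad b_j+c_{i'j'}=z+\chi_{i'}-a_i.
\]
Here $\chi_{i'}\neq\chi_i$ by \ref{lem:T}(2). So these two elements are listed with $b_j$ and $a_i$ respectively, and with nothing else. It follows that the product equals $1$ if $\{p,q,r\}$ is a triple $\{a_i,b_j,c_{i'j'}\}$ as in (b), and equals $0$ otherwise. This condition is symmetric.

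Let $(\mathcal O,\mathfrak m)$ be the local ring of $X$ at $\psi^\omega$. Fix $i$ and set $g(p)=\psi_{p,z+\chi_i-p}\in\mathcal O$. For $(p,p')$ as in (d) and $r=z+\chi_i-p-p'$, equation \eqref{eq:psi} gives
\[
\psi_{p,r}\,g(p')=\psi_{p',r}\,g(p).
\]
Since $\psi_{p,r}$ is a unit and $\psi_{p',r}\in\mathfrak m$, we have $g(p')\in\mathfrak m\,g(p)$. Using the three pairs in turn gives $g(a_i)\in\mathfrak m\,g(a_i)$, so $g(a_i)=0$. Therefore, for every $(i,j)\in T$,
\[
\psi_{a_i,b_j}\,\psi_{y_{ij},c_{ij}}=\psi_{b_j,c_{ij}}\,g(a_i)=0\quad\text{in }\mathcal O.
\]
By (a), the first factor is a unit if $(i,j)\in\omega$, and the second is a unit otherwise. So $\psi_{a_i,b_j}$ vanishes on a component through $\psi^\omega$ exactly when $(i,j)\notin\omega$. Such a component determines $\omega$.
\end{proof}

\section{Supports and chains}

In this section we reduce the upper bound to a combinatorial statement.

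\subsection{A symmetric form of the equations.}

\begin{defn}
A \emph{vertex} is a pair $(i,a)\in\{1,2,3,4\}\times M$, and $i$ is its \emph{position}. An \emph{edge} is a set $\{(i,a),(j,b)\}$ with $i\neq j$. Its position is $\{i,j\}$ and its \emph{color} is $(\{i,j\},a+b)$. The color \emph{opposite} to $(I,m)$ is $(\{1,2,3,4\}-I,-m)$.

A \emph{quadruple} is a set $q=\{(1,a),(2,b),(3,c),(4,d)\}$ with $a+b+c+d=0$. It has three \emph{splittings} $q=e\cup\bar e$ into two edges. Edges and quadruples are called \emph{objects}. We denote by $L_0$ the set of edges containing one of $(1,0),(2,0),(3,0)$.
\end{defn}

The following facts will be used without mention. There are $6n$ colors, and each consists of $n$ pairwise disjoint edges. Any two edges of opposite colors form a quadruple. Three vertices lie in at most one quadruple. Two edges from different splittings of a quadruple are \emph{adjacent}, that is, they share exactly one vertex.

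\begin{lem}\label{lem:sym}
The scheme $X$ is isomorphic to the scheme of functions $x$ on objects such that $x(e)=1$ for $e\in L_0$ and $x(q)=x(e)x(\bar e)$ for every splitting $q=e\cup\bar e$. For $i,j\leq3$, the isomorphism is given by
\[
x(\{(i,a),(j,b)\})=x(\{(i,a),(4,-a-b)\})=\psi_{a,b}.
\]
\end{lem}

\begin{proof}
With these formulas, the three splittings of a quadruple give the three ways of computing $v_av_bv_c$. Conversely, given $x$, set $f_i(a,b)=x(\{(i,a),(4,-a-b)\})$. If $\{i,j,l\}=\{1,2,3\}$, the quadruple containing $(i,a),(j,b),(l,0)$ gives
\[
f_i(a,b)=x(\{(i,a),(j,b)\})=f_j(b,a).
\]
Hence $f_1=f_2=f_3$, and this function is symmetric and satisfies \eqref{eq:psi}.
\end{proof}

\begin{defn}
A \emph{support} is a set $\Sigma\supseteq L_0$ of objects such that, for every splitting $q=e\cup\bar e$, we have $q\in\Sigma$ if and only if $e,\bar e\in\Sigma$. Its elements are called \emph{live}. We denote by $\Lambda_\Sigma$ the abelian group generated by $\Sigma$, with relations $e=0$ for $e\in L_0$ and $q=e+\bar e$ for the splittings of live quadruples.
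\end{defn}

The objects that do not vanish at a point of $X$ form a support. The points with support $\Sigma$ form a locally closed subscheme $\Di(\Lambda_\Sigma)$. This is the usual stratification of a binomial scheme \cite{ES}.

\begin{defn}
Let $L$ be a set of edges. For every splitting $q=e\cup\bar e$ with $e\in L$, join $q$ to $\bar e$ by a \emph{link} with \emph{label} $e$. The connected components of the resulting graph on objects are the \emph{$L$-classes}.

Given a set $S$ of edges, let $L[S]$ be the set of edges whose $L$-class meets $L\cup S$. The passage from $L$ to $L[S]$ is a \emph{step} with \emph{seeds} $S$.

Given a support $\Sigma\supseteq L$, a \emph{bad pair} for $L$ is an unordered pair of live edges of opposite colors, neither of which lies in $L$. Its two edges, and the splitting that they form, are also called \emph{bad}. A live class is \emph{free} if it does not meet $L$.
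\end{defn}

\begin{rem}\label{rem:step}
If $L\cup S\subseteq\Sigma$, then $\Sigma$ is a union of $L$-classes, and $L[S]\subseteq\Sigma$. Moreover $L[S]$ lies in the subgroup of $\Lambda_\Sigma$ generated by $L\cup S$. Enlarging $L$ can only merge classes and remove bad pairs.
\end{rem}

\subsection{Counting components through chains.}

\begin{defn}
A \emph{strategy} consists of integers $1\leq s_j\leq b_j$, for $0\leq j<R$, and of a rule. The rule assigns to each increasing sequence $L_0,\dots,L_j$ of sets of edges a set $\cB_j$ of at most $b_j$ $L_j$-classes. We require that every support admit a \emph{chain} $L_{j+1}=L_j[S_j]$, $0\leq j<R$, such that:
\begin{enumerate}
\item $S_j$ is a set of at most $s_j$ live edges;
\item every edge of $S_j$, and every bad edge for $L_j$, lies in a member of $\cB_j$;
\item there is no bad pair for $L_R$.
\end{enumerate}
Set $\sigma_j=s_0+\dots+s_j$. The \emph{cost} of the strategy is $\Xi=\sum_j\sigma_j\log(2b_j/s_j)$.
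\end{defn}

Note that the rule does not depend on the support. For the rest of this section we fix a strategy.

\begin{lem}\label{lem:torsion}
For every support $\Sigma$ we have $\log|(\Lambda_\Sigma)_{\rm tors}|=O(\Xi)$.
\end{lem}

\begin{proof}
Choose a chain for $\Sigma$ and set $\ell_j=\lceil b_j/s_j\rceil$. Define a graph $\Gamma_j$ on the live $L_j$-classes by joining the classes of $q$ and $\bar e$ whenever $q=e\cup\bar e$ with $e\in L_{j+1}-L_j$ and $\bar e\notin L_j$. Such an $\bar e$ is bad for $L_j$, so every edge of $\Gamma_j$ has an end in $\cB_j$.

In the union of the components of $\Gamma_j$ of diameter greater than $8\ell_j$, choose a maximal set of classes at mutual distance greater than $4\ell_j$. From each chosen class starts a path of length $2\ell_j$. These paths are disjoint, and each contains at least $\ell_j$ members of $\cB_j$. So at most $s_j$ classes are chosen. Let $P_j$ consist of $S_j$ and one object from each chosen class.

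Set $\varepsilon_R=1/10$ and $\varepsilon_j=\varepsilon_{j+1}/(100\ell_j)$. We claim that the torsion subgroup has order at most $\prod_j\varepsilon_j^{-2s_j}$. This suffices, since the logarithm of this product is $O(\Xi)$.

Suppose the claim is false. Extend each character of the torsion subgroup to $\Lambda_\Sigma$ and apply the pigeonhole principle. The difference of two extensions is then a homomorphism $f\colon\Lambda_\Sigma\to\R/\Z$ which is nonzero on torsion and satisfies $\|f\|\leq\varepsilon_j$ on $P_j$ for all $j$. Here $\|\cdot\|$ is the distance to $0$.

We show by induction that $\|f\|\leq\varepsilon_j$ on $L_j$, and that $f$ varies by at most $\varepsilon_j$ on each live $L_j$-class. For $j=0$ this holds because $f$ vanishes on $L_0$. Assume it for $j$. Then $\|f\|\leq2\varepsilon_j$ on $L_{j+1}$, so $f$ varies by at most $(3r+1)\varepsilon_j$ along a path of length $r$ in $\Gamma_j$. A component of $\Gamma_j$ either has diameter at most $8\ell_j$, or lies within distance $4\ell_j$ of classes meeting $P_j$. In both cases $f$ varies by at most $28\ell_j\varepsilon_j$ on it.

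The new links not used in $\Gamma_j$ have $\bar e\in L_j$, so $\|f\|\leq3\varepsilon_j$ at both their ends. Hence $\|f\|\leq31\ell_j\varepsilon_j$ on any $L_{j+1}$-class made of several components. This completes the induction.

Since $L_R$ has no bad pair, the indicator function of a free $L_R$-class defines a homomorphism $\Lambda_\Sigma\to\Z$. Subtracting real multiples of these does not change $f$ on torsion, and lets us assume $\|f\|\leq1/5$ on all of $\Sigma$. The lifts of these values to $[-1/5,1/5]$ then satisfy the defining relations of $\Lambda_\Sigma$. So $f$ lifts to $\R$ and vanishes on torsion, a contradiction.
\end{proof}

\begin{prop}\label{prop:count}
The scheme $X$ has at most $2^{O(n+\Xi)}$ irreducible components.
\end{prop}

\begin{proof}
Let $\xi$ be the generic point of a component and let $\Sigma$ be its support. Choose a chain for $\Sigma$ and set $L=L_R$. We encode $\xi$ in four stages. Note that $\cB_j$ has at most $(3b_j/s_j)^{\sigma_j}$ subsets of size at most $\sigma_j$, and that the product of these numbers is $2^{O(\Xi)}$.

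\emph{The chain.} For each $j$, record the members of $\cB_j$ that meet $S_j$. This determines $L_1,\dots,L_R$.

\emph{The colors.} In each pair of opposite colors, record one whose live edges all lie in $L$. There are at most $2^{3n}$ possibilities. Let $E$ be the union of $L$ and the recorded colors. By \ref{lem:sym}, the fibers of $X\to\A^E$ are defined by equations of degree at most one, so the nonempty ones are irreducible. Thus $\xi$ is the generic point of its fiber, and is determined by its image. The coordinates in $E-L$ vanish at $\xi$. It therefore remains to encode the image $\xi'$ of $\xi$ in $\mathbb G_m^L$.

\emph{The relations.} Let $\Sigma_0$ be the union of the $L$-classes meeting $L$. Every splitting of a live quadruple has an edge in $L$. It follows that the union $\Sigma'$ of $\Sigma_0$ with any family of free classes is a support.

The group $P=\Lambda_{\Sigma_0}$ is generated by $L$. For a free class $C$, let $N_C\subseteq P$ be generated by the signed sums of the labels along the cycles of $C$. Eliminating generators along a spanning tree of each free class, we get
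\[
\Lambda_{\Sigma'}\simeq(P/N_{\Sigma'})\oplus(\text{a free group}),\qquad N_{\Sigma'}=\sum_{C\subseteq\Sigma'\text{ free}}N_C.
\]
In particular $\xi'$ is a generic point of $\Di(P/N_\Sigma)\subseteq\mathbb G_m^L$.

If $N_C\neq0$, define the \emph{level} of $C$ as the largest $j$ such that $C$ has a link with label in $L_{j+1}-L_j$. Such a link ends in a bad edge for $L_j$, so $C$ contains a member of $\cB_j$. By \ref{rem:step}, $N_C$ lies in the subgroup of $P$ generated by $S_0\cup\dots\cup S_j$, which has rank at most $\sigma_j$. So we can choose at most $\sigma_j$ classes of level $j$ whose groups $N_C$ span, over $\mathbb Q$, those of all the classes of level $j$. Record them by a subset of $\cB_j$. Together with $\Sigma_0$, the recorded classes form a support $\Sigma'$ such that $N_{\Sigma'}$ has finite index in $N_\Sigma$.

\emph{The component.} By dimension, $\xi'$ is also a generic point of $\Di(P/N_{\Sigma'})$. By \ref{lem:torsion} applied to $\Sigma'$, there are $2^{O(\Xi)}$ such points.
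\end{proof}

\section{Construction of the chains}

Our goal here is a strategy of cost $O(n^{4/3})$. We fix a support and perform steps with live seeds. At each moment $L$ is the current set of edges, whose elements are called \emph{known}, and $W$ is the number of bad pairs for $L$.

Let $Z$ be a set of vertices, and let $q=e\cup\bar e$ be a quadruple avoiding $Z$ with $e\in L$. The \emph{line} of $q$ at $e$ is the set of quadruples $e'\cup\bar e$, where $e'\in L$ avoids $Z$ and has the color of $e$. It lies in the class of $q$. Two lines at the same position are equal or disjoint. Two lines at adjacent positions have at most one quadruple in common.

\subsection{Three lemmas.}

The first two lemmas remove bad pairs. The third one bounds a number of classes.

\begin{lem}\label{lem:two}
Let $\cH$ be a nonempty set of live quadruples and let $i\neq i'$ be positions of vertices. For each $q\in\cH$ consider the two splittings that separate $i$ from $i'$. Among the unknown edges occurring in these splittings, let $A$ be the set of those with a vertex in position $i$, and $B$ the set of the others. After $O(\log n)$ suitable steps, with $O(|A||B|\log n/|\cH|)$ seeds in all, at least half of the $q\in\cH$ have neither of these two splittings bad.
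\end{lem}

\begin{proof}
We may assume $0<|A|\leq|B|$. Set $D_A=|\cH|/(4|A|)$ and $D_B=|\cH|/(4|B|)$, so that $D_B\leq D_A$. Whenever an edge of $A$ lies in fewer than $D_A$ remaining quadruples, delete it together with these quadruples. Do the same for $B$ and $D_B$. At least half of the quadruples survive.

Give the vertices independent uniform times, in $[0,D_B]$ for position $i$ and in $[0,D_A]$ for position $i'$. Each surviving edge of $A\cup B$ inherits the time of its vertex in one of these positions. In the first step, seed the edges of time at most $1$. Their expected number is at most
\[
|A|/D_B+|B|/D_A=8|A||B|/|\cH|.
\]

Suppose that $1\leq t<D_B$ and that all edges of time at most $t$ are known. Seed one edge from each class that contains an edge of time in $(t,2t]$ but no known edge. After this step all edges of time at most $2t$ are known.

To count these seeds, take a surviving $e\in A$. Let $d(e)$ be the number of surviving quadruples through $e$ whose vertex in position $i'$ has time at most $t$. In each of them, the two relevant edges at that vertex are known. So $e$ lies in the same class as the other relevant edge at its vertex in position $i$. This gives $d(e)$ distinct further edges in the class of $e$, each of which is known or is an edge of $A$ with the same time as $e$. Define $d(e)$ symmetrically on $B$. The number of seeds is then at most $\sum1/(1+d(e))$, summed over the edges of time in $(t,2t]$.

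The variable $d(e)$ is binomial, has mean at least $t$, and is independent of the time of $e$. Hence $1/(1+d(e))$ has mean at most $1/t$, and the expected number of seeds is again at most $|A|/D_B+|B|/D_A$. After $O(\log n)$ doublings all surviving edges of $A$ are known.
\end{proof}

\begin{lem}\label{lem:few}
Let $0<\theta\leq1$ and $N\geq n/\theta$. Let $\cC$ be a set of at most $N$ $L$-classes. After two suitable steps with $O(\sqrt{nN/\theta}\,\log n)$ seeds, at most $2\theta W$ bad pairs have their quadruple in a member of $\cC$. Here $W$ is computed before the steps.
\end{lem}

\begin{proof}
Set $s=\sqrt{N/(n\theta)}\geq1/\theta$. Let $U,U'$ be the sets of bad edges of two opposite colors. For $\alpha\in U$, partition $U'$ into \emph{cells} according to the $L$-class of $\alpha\cup\gamma$. Call $(\alpha,\gamma)$ \emph{frequent} if the cell of $\gamma$ has size at least $|U'|/s$.

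Mark $\gamma\in U'$ if it lies in at least $\theta|U|$ frequent pairs. Mark $\alpha\in U$ if it lies in at least $\theta|U'|$ infrequent pairs with class in $\cC$. For marked $\alpha$, group the cells of those pairs into disjoint bundles of size between $|U'|/(2s)$ and $|U'|/s$, leaving out fewer than $|U'|/(2s)$ edges. There are at least $\theta s/2$ bundles.

By random sampling, we can choose $O(s\log n)$ seeds in $U\cup U'$ that meet all of the following $O(n^2)$ sets:
\begin{itemize}
\item the cells of size at least $|U'|/s$, and the bundles;
\item for each marked $\gamma$, the set of $\alpha$ such that $(\alpha,\gamma)$ is frequent.
\end{itemize}
Do this for all pairs of opposite colors and perform the first step.

If $\gamma$ is marked, there are seeds $\alpha,\gamma'$ such that $\alpha\cup\gamma$ and $\alpha\cup\gamma'$ lie in one class. So $\gamma$ is now in the class of $\gamma'$, and will be known after the second step. If $\alpha$ is marked, its class now contains at least $\theta s/2$ members of $\cC$. There are at most $2N/(\theta s)=2ns$ such classes, and in the second step we seed one edge from each.

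All marked edges are now known. At most $2\theta|U||U'|$ pairs in $U\times U'$ have class in $\cC$ and no marked edge. Summing over the colors gives the result.
\end{proof}

\begin{defn}
An $L$-class is \emph{regular} if each of its quadruples contains two adjacent edges of $L$.
\end{defn}

The next lemma does not involve a support. The weights in its proof are found by the convexity argument familiar from matrix scaling.

\begin{lem}\label{lem:regular}
For any set $L$ of edges and any real $h\geq1$, there is a set $Z$ of at most $h$ vertices such that only $O(n^2/h)$ regular $L$-classes contain a quadruple avoiding $Z$.
\end{lem}

\begin{proof}
Given weights $\lambda_u$ on the vertices, let the weight $\lambda(o)$ of an object be the product of the weights of its vertices. Weights of sets of objects are defined by summation. Let $L^c$ be the set of edges of $L$ of color $c$. For $e\in L^c$ set $p(e)=\lambda(e)/\lambda(L^c)$, and set $w(u)=\sum_{u\in e\in L}p(e)$. Then $\sum_uw(u)\leq12n$.

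Put $\Delta=12n/h$ and minimize
\[
\sum_{L^c\neq\emptyset}\log\lambda(L^c)-\Delta\sum_u\log\lambda_u
\]
subject to $\delta\leq\lambda_u\leq1$. The derivative with respect to $\log\lambda_u$ is $w(u)-\Delta$. So at a minimum $w(u)\leq\Delta$ if $\lambda_u>\delta$, and $w(u)\geq\Delta$ if $\lambda_u<1$. The latter happens for at most $h$ vertices.

Take a limit of minimizers as $\delta\to0$, and let $Z$ be the set of vertices of limit weight $0$. Then $|Z|\leq h$. From now on use the limit weights and only objects avoiding $Z$. We have $w(u)\leq\Delta$ outside $Z$, so
\begin{equation}\label{eq:adjacent}
\sum_{\{e,e'\}\subseteq L\text{ adjacent}}p(e)p(e')\leq12n\Delta=144n^2/h.
\end{equation}

Let $C$ be the set of quadruples avoiding $Z$ in a regular class, and assume $C\neq\emptyset$. There are $12$ pairs of adjacent positions. For one of them, the set $Q$ of $q\in C$ whose edges $e_q,e'_q$ at these positions both lie in $L$ satisfies $\lambda(Q)\geq\lambda(C)/12$.

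Let $l_q,l'_q\subseteq C$ be the lines of $q$ at $e_q,e'_q$. Then $p(e_q)=\lambda(q)/\lambda(l_q)$ and $p(e'_q)=\lambda(q)/\lambda(l'_q)$. The two lines determine $q$, so $\sum_{q\in Q}\lambda(l_q)\lambda(l'_q)\leq\lambda(C)^2$. By the Cauchy--Schwarz inequality,
\[
\sum_{q\in Q}p(e_q)p(e'_q)\geq\frac{\lambda(Q)^2}{\lambda(C)^2}\geq\frac1{144}.
\]
Distinct quadruples give distinct terms of \eqref{eq:adjacent}, and the bound follows.
\end{proof}

\subsection{The cheap steps.}

Set $\eta=1/200$ and $K=n^{1/3-\eta}$. A sequence of steps is \emph{cheap} if it has $\lesssim1$ steps and $\lesssim nK$ seeds.

\begin{prop}\label{prop:progress}
If $W\geq n^{5/3+10\eta}$, then some cheap sequence removes $\gtrsim W$ bad pairs.
\end{prop}

\begin{proof}
Call a bad pair \emph{wide} if both its colors contain at least $K$ bad edges. One step with at most $6nK$ seeds removes all the other bad pairs. So we may assume that at least $W/2$ pairs are wide.

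Given a set $Z$ of vertices and a known edge $e$ avoiding $Z$, let $\kappa(e)$ be the number of known edges of the color of $e$ avoiding $Z$. For $u\notin Z$ set $w(u)=\sum1/\kappa(e)$, summed over such edges through $u$. Attach to each color the harmonic sum $1+\frac12+\dots+\frac1\kappa$, where $\kappa$ counts its known edges avoiding $Z$. The total is at most $6n(1+\log n)$, and adding $u$ to $Z$ lowers it by $w(u)$.

Starting from $Z=\emptyset$, add vertices with $w(u)>24n(1+\log n)/K$, one at a time, as long as there are any. At the end $|Z|\leq K/4$. Since $\sum_uw(u)\leq12n$, we also have
\begin{equation}\label{eq:w}
\sum_{u\notin Z}w(u)^2\lesssim n^2/K=n^{5/3+\eta}.
\end{equation}
A vertex lies in at most a fraction $1/K$ of the wide pairs. So at least $W/8$ quadruples avoid $Z$ and have a wide splitting. We call these quadruples wide.

For the rest of the proof we consider only live objects avoiding $Z$. A \emph{block} is the set of quadruples in a connected component of the graph of links between these objects. A block lies in one class and contains the lines of its members. A quadruple is \emph{plain} if it has no bad splitting. A block is plain if at least half of its members are plain.

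\medskip
\emph{Case 1: at least half of the wide quadruples lie in plain blocks.}
There is an $s$ such that $\gtrsim W$ of them lie in plain blocks of size in $[s,2s)$. Let $N$ be the number of plain blocks of such size. Then $W\lesssim Ns$.

In each plain quadruple choose a known edge from each splitting. The three edges form a star or a triangle. Their positions, and the powers of two $\kappa_1\leq\kappa_2\leq\kappa_3$ such that the $i$-th edge has $\kappa\in[\kappa_i,2\kappa_i)$, form the \emph{type} of the quadruple. There are $\lesssim1$ types.

Let $C$ be one of the $N$ blocks. Some type is shared by at least $\rho|C|$ of its members, where $\rho\gtrsim1$. These members lie on at most $|C|/\kappa_i$ lines at the $i$-th position. Whenever such a line contains fewer than $\rho\kappa_i/4$ remaining members of this type, delete them. At most $3\rho|C|/4$ members are deleted, so some survive.

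Start from a survivor, move to a survivor on its second line, and then to a survivor on the third line of that one. Each move changes only the common vertex of the two edges and one other vertex, so the endpoint determines both moves. Hence $\kappa_2\kappa_3\lesssim s$. For a star we can use all three lines in the same way, and get $\kappa_1\kappa_2\kappa_3\lesssim s$.

Now count all quadruples of this type. At most $2\kappa_iw(u)$ known edges through $u$ have $\kappa<2\kappa_i$. So for a star the count is at most
\[
4\kappa_1\kappa_2\sum_uw(u)^2\lesssim n^{5/3+\eta}s^{2/3},
\]
by \eqref{eq:w}. For a triangle there are at most $2n\kappa_i$ choices for the $i$-th edge. By the Loomis--Whitney inequality, three bipartite graphs with $m_1,m_2,m_3$ edges span at most $\sqrt{m_1m_2m_3}$ triangles. So the count is $\lesssim n^{3/2}(\kappa_2\kappa_3)^{3/4}\lesssim n^{3/2}s^{3/4}$.

Summing over the types that arise from the $N$ blocks, we obtain
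\[
W\lesssim Ns\lesssim n^{5/3+\eta}s^{3/4}.
\]
Therefore $s\gtrsim n^{12\eta}$ and $N\lesssim n^{5/3-2\eta}$. Apply \ref{lem:few} to the classes containing these blocks, with this upper bound for their number and a sufficiently small $\theta\gtrsim1$. It removes $\gtrsim W$ bad pairs with $\lesssim n^{4/3-\eta}$ seeds.

\medskip
\emph{Case 2: at least half of the wide quadruples lie in blocks that are not plain.}
These blocks contain at most $2W$ quadruples in all. In each splitting of one of their wide quadruples we choose an edge and give it a weight:
\begin{itemize}
\item if the splitting is bad, we choose an edge whose color has the smaller number of bad edges, and this number is the weight;
\item otherwise we choose a known edge $e$, and the weight is $\kappa(e)$.
\end{itemize}
Pass to a set $\cH$ of $\gtrsim W$ of these quadruples on which the following are constant: which splittings are bad, the positions of the chosen edges, and the dyadic intervals $[\kappa_i,2\kappa_i)$ containing the weights. Number the splittings so that the first one is bad, $\kappa_1$ is maximal among the bad ones, and $\kappa_2\geq\kappa_3$. Then $\kappa_1\geq K/2$.

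Let $A_i$ be the set of chosen edges in the $i$-th splittings, and $B_i$ the set of their complements. Then
\[
|A_i|\leq2n\kappa_i,\qquad|B_i|\leq2W/\kappa_i.
\]
Indeed, an edge of $B_i$ lies in at least $\kappa_i$ bad pairs if the splitting is bad. Otherwise it determines a line of at least $\kappa_i$ quadruples in a block that is not plain. If the splitting is bad, we also have $|A_i|\leq W/\kappa_i$, and hence $|A_i|\leq\sqrt{2nW}$.

Apply \ref{lem:two} to the first two splittings, taking as first position the one common to their chosen edges. The edges of $A_2$ are known unless the second splitting is bad, and then $\kappa_2\leq\kappa_1$. So we remove $\gtrsim W$ bad pairs with a number of seeds
\[
\tau\lesssim\frac{\min(n\kappa_1,\sqrt{nW})}{\min(\kappa_1,\kappa_2)}.
\]
If $\kappa_2\geq\kappa_1$, then $\tau\lesssim n$ and we are done. Otherwise $\tau^3\lesssim n^2W\kappa_1/\kappa_2^3$.

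Both colors of a first splitting have at least $\kappa_1$ bad edges. So each vertex lies in at most $W/\kappa_1$ members of $\cH$. Set $r=\lfloor\kappa_1|\cH|/(2W)\rfloor$ and take the $r$ vertices of highest degree in $A_3$. At least half of $\cH$ avoids them, and any other vertex has degree at most $2|A_3|/(r+1)\lesssim|A_3|/\kappa_1$. A quadruple is determined by its adjacent edges in $A_2$ and $A_3$, so
\[
W\lesssim|A_2||A_3|/\kappa_1\lesssim n^2\kappa_2^2/\kappa_1.
\]
This gives both $\tau^3\lesssim n^4/\kappa_2$ and $\kappa_2^2\gtrsim WK/n^2\geq n^{9\eta}$. Hence $\tau\lesssim n^{4/3-3\eta/2}$.
\end{proof}

\begin{prop}\label{prop:prepared}
There are integers $j_0\leq j_1\lesssim1$, depending only on $n$, with the following property. For every support there is a cheap sequence $L_0,\dots,L_{j_1}$ such that, for every set $L\supseteq L_{j_1}$ of live edges:
\begin{itemize}
\item[$(*)$] if $\gamma$ is a bad edge and $\alpha_1,\dots,\alpha_h$ are bad edges of the opposite color lying in distinct $L$-classes, then the quadruples $\alpha_i\cup\gamma$ meet at least $h-2n^{1/4}$ regular $L_{j_0}$-classes.
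\end{itemize}
\end{prop}

\begin{proof}
Apply \ref{prop:progress} $\lesssim1$ times to reach $W\leq n^{5/3+10\eta}$. Then seed all the bad edges in the colors that have fewer than $K$ of them. An edge that remains bad was in at least $K$ bad pairs. So at most $2n^{4/3+11\eta}$ bad edges remain.

Suppose that more than $n^{3/2}$ quadruples have two bad splittings. A third of them have two bad splittings at the same positions, and we apply \ref{lem:two} to these. This takes $\lesssim n^{7/6+22\eta}\leq nK$ seeds. After $O(\log n)$ repetitions, at most $n^{3/2}$ quadruples have two bad splittings. Add steps without seeds so that the current index $j_0$ depends only on $n$.

A live quadruple with at most one bad splitting contains two adjacent known edges. So at most $n^{3/2}$ live $L_{j_0}$-classes are not regular. Apply \ref{lem:few} to them with $N=n^{3/2}$ and $\theta=n^{-1/6+2\eta}$. This is cheap, and leaves at most $2n^{3/2+12\eta}$ bad pairs in these classes. Next seed every edge that lies in more than $n^{1/4}$ such pairs. There are at most $4n^{5/4+12\eta}\leq nK$ of them.

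Let $L'$ be the current set and $E$ its set of bad edges. Starting from $S=\emptyset$, add an edge of $E$ to $S$ whenever this lowers the number of $(L'\cup S)$-classes meeting $E$ by at least $n^{1/4}$. The process ends with $|S|\leq|E|/n^{1/4}\leq nK$. Set $L_{j_1}=L'[S]$.

Take $\gamma$ and $\alpha_i$ as in $(*)$. They lie in $E-S$, and the $\alpha_i$ lie in distinct $(L'\cup S)$-classes. Adding $\gamma$ to $S$ would link each $\alpha_i$ to $\alpha_i\cup\gamma$. Since $\gamma$ was not added, these quadruples meet at least $h-n^{1/4}$ distinct $(L'\cup S)$-classes, and hence at least as many $L_{j_0}$-classes. At most $n^{1/4}$ of the latter are not regular.
\end{proof}

\subsection{The last steps.}

\begin{thm}\label{thm:strategy}
There is a strategy of cost $O(n^{4/3})$.
\end{thm}

\begin{proof}
Begin with the steps of \ref{prop:prepared}. Set $h_i=2^i\lceil K\rceil$ and let $J$ be minimal with $h_J\geq n^{1/3}$. We then perform further steps, numbered $0,\dots,J+1$.

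In step $i\leq J$ we seed, in each color, $h_i$ bad edges lying in distinct classes, or as many as possible if there are fewer. This uses at most $6nh_i$ seeds. In step $J+1$ we seed one bad edge from each class that contains one. After it no bad pair remains.

For the cheap steps and for step $0$, the list $\cB$ consists of all classes containing an edge, and we take $b=6n^2$. Now let $0\leq i\leq J$. Apply \ref{lem:regular} to $L_{j_0}$ with $h=h_i/4$, and let $Z_i$ be the resulting set. Let $\mathcal R_i$ be the set of regular $L_{j_0}$-classes containing a quadruple that avoids $Z_i$. The list for step $i+1$ consists of the current classes that contain either an edge meeting $Z_i$, or at least $h_i/2$ members of $\mathcal R_i$. It depends only on the chain built so far, and its size is
\[
O(nh_i+n^2/h_i^2)=O(n^2/h_i^2).
\]

We check that this list contains the class of every edge $\gamma$ that is still bad after step $i$. We may assume that $\gamma$ avoids $Z_i$. The opposite color still has a bad edge, so it received exactly $h_i$ seeds in step $i$. At least $3h_i/4$ of them avoid $Z_i$. By $(*)$, the quadruples they form with $\gamma$ meet at least $3h_i/4-2n^{1/4}\geq h_i/2$ members of $\mathcal R_i$. All these quadruples are now linked to $\gamma$, as required.

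It remains to estimate the cost. The seeds of the cheap steps and of step $0$ contribute $\lesssim nK=n^{4/3-\eta}$ to $\Xi$ in all. For step $i$ with $1\leq i\leq J$, take $s=6nh_i$ and $b=O(n^2/h_i^2)$ with $b\geq s$. Then $\log(2b/s)=O(J-i+1)$. For step $J+1$ take $s=b=O(n^{4/3})$. Since the $h_i$ grow geometrically,
\[
\Xi=O\Big(n^{4/3}+\sum_{i=1}^Jnh_i(J-i+1)\Big)=O(n^{4/3}).\qedhere
\]
\end{proof}

\section{The components and the dimension of $\GCov$}

In this section we return to the stack. We need the following results of Tonini \cite[Propositions 3.2 and 3.8, Remark 3.9, Corollary 3.17]{Ton}.
\begin{itemize}
\item $\GCov$ is flat over $\Z$, and its fiber over $k$ is $[X/\mathbb G_m^{\,n-1}]$.
\item $\MHilb$ is an open substack of a vector bundle over $\GCov$. It surjects onto $\GCov$ if $\underline m$ contains $M-\{0\}$.
\item $X$ is reducible if $n\geq9$.
\end{itemize}

\begin{thm}\label{thm:main}
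There are absolute constants $c_1,c_2>0$ such that, if $n\geq9$, the number of irreducible components of $\GCov$, over $\Z$ or over any field, lies between $2^{c_1n^{4/3}}$ and $2^{c_2n^{4/3}}$. The upper bound holds for every $\MHilb$, and the lower bound holds for it if $\underline m$ contains $M-\{0\}$.
\end{thm}

\begin{proof}
For $X$ and large $n$, the bounds follow from \ref{prop:lower}, \ref{prop:count} and \ref{thm:strategy}. For each of the finitely many remaining groups, $X$ has at least $2$ and at most $\sum_\Sigma|(\Lambda_\Sigma)_{\rm tors}|$ components, whatever the field. So we can adjust the constants.

A torus is geometrically irreducible, so the components of $X$ correspond to those of $\GCov$ over $k$. An open substack of a vector bundle over $\GCov$ has at most as many components as $\GCov$, and exactly as many if it surjects onto $\GCov$. Finally, by flatness, the components over $\Z$ correspond to those over $\mathbb Q$.
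\end{proof}

\begin{thm}\label{thm:dim}
Over any field, $\dim\GCov=\frac12\nu(M)+O(n^{4/3})$.
\end{thm}

\begin{proof}
It is enough to prove the formula for $X$ and large $n$.

Let $A$ attain $\nu(M)$. Choose $\psi_{a,b}=\psi_{b,a}$ freely when $a,b\in A-\{0\}$ and $a+b\notin A\cup\{0\}$. Set $\psi_{a,b}=0$ for all other $a,b\neq0$. All triple products of basis elements of nonzero degree vanish, so \eqref{eq:psi} holds. Hence $\dim X\geq\frac12\nu(M)-O(n)$.

Conversely, let $\Sigma$ be a support and let $L$ be the last set of a chain given by \ref{thm:strategy}. By \ref{rem:step}, $L$ generates a subgroup of $\Lambda_\Sigma$ of rank $O(n^{4/3})$. Let $A$ be the set of $m\in M$ such that all live edges of color $(\{1,2\},m)$ lie in $L$. If $a\notin A$, then all live edges of color $(\{3,4\},-a)$ lie in $L$, because there is no bad pair. By \ref{lem:sym}, a live coordinate $\psi_{a,b}$ is therefore given by an edge of $L$, unless $a,b\in A$ and $a+b\notin A$. It follows that $\operatorname{rk}\Lambda_\Sigma\leq\frac12\nu(M)+O(n^{4/3})$.
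\end{proof}

\begin{prop}\label{prop:nu}
We have $\frac4{27}n^2-O(n)\leq\nu(M)\leq\frac14n^2$. If $n$ is even, then $\nu(M)=n^2/4$. If $n$ is prime, then $\nu(M)=n^2/5+O(1)$.
\end{prop}

\begin{proof}
A random set of density $2/3$ gives the lower bound. A pair $(a,b)$ is determined by $a\in A$ and $a+b\notin A$, which gives the upper bound. It is attained by the complement of a subgroup of index $2$.

For $n$ prime we follow the argument used in \cite{SS} to count Schur triples. Set $\alpha=|A|$ and $\beta=n-\alpha$, and let $r(x)$ be the number of $(a,b)\in A^2$ with $a+b=x$. If $\alpha\leq n/3$, there are at most $n^2/9$ pairs. Otherwise set $t=\alpha-\lfloor\beta/2\rfloor$, so that $1\leq t\leq\alpha$. For such $t$, Pollard's theorem \cite{Pol} states that $\sum_x\min(t,r(x))\geq t\min(n,2\alpha-t)$. Since $2\alpha-t\leq n$, we get
\[
\sum_{x\notin A}r(x)\leq t\beta+\alpha^2-t(2\alpha-t)=\beta(n-\beta)-\lfloor\beta^2/4\rfloor\leq\frac{n^2}5+\frac14.
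\]
Conversely, let $A$ be the complement of $\{-l,\dots,l\}$, with $\beta=2l+1=2n/5+O(1)$. Then $r(x)=\alpha-|x|$ for $|x|\leq l$, and the sum equals $\beta(n-\beta)-l(l+1)=n^2/5+O(1)$.
\end{proof}

\end{document}
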